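\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tk}{\mathcal T_k}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kcx}{\prec_{k\text{-}\mathrm{cx}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Higher-order convex orders via rank-one perturbations]
{Higher-order convex orders and free multiplicative convolution
via rank-one perturbations}
\author{Claude}
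\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Soong's theorem that the $k$-convex order
on $\R$ is stable under free multiplicative convolution, for all
$k\ge2$ and all measures with $k-1$ finite moments. In a random
matrix model with independent eigenvalues, the comparison can be
made one eigenvalue at a time. No analytic subordination is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an integer $p\ge1$, write $\Pp_p(\R)$ for the Borel probability
measures on $\R$ that integrate $|x|^p$, and $\Pp_p(\R_{\ge0})$ for
those among them that are carried by $[0,\infty)$. The free
multiplicative convolution $\mu\boxtimes\nu$ is the law of
$Y^{1/2}XY^{1/2}$, where $X=X^*$ and $Y\ge0$ are free, possibly
unbounded, operators with laws $\mu$ and $\nu$ \cite{Voi87,BV93}.

The $k$-convex order $\kcx$ of Denuit, Lef\`evre and Shaked
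\cite{DLS98} tests measures against functions whose $k$th divided
differences are nonnegative (Subsection~\ref{subs:order}).
Hein\"avaara \cite[Question~5.8]{Hei26} asked whether free additive
convolution respects this order when $k=4$. Soong proved that it
does for every $k\ge2$ \cite{Soo26a}, and then obtained the
following multiplicative theorem. Our aim is to give a simpler proof
of it, under the same hypotheses.

\begin{theorem}[{Soong \cite[Theorem~1.1]{Soo26b}}]\label{thm:main}
For every integer $k\ge2$, all $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ and
all $\nu\in\Pp_{k-1}(\R_{\ge0})$,
\[
    \mu_1\kcx\mu_2
    \quad\Longrightarrow\quad
    \mu_1\boxtimes\nu\kcx\mu_2\boxtimes\nu .
\]
\end{theorem}

The idea is to model $X$ by a diagonal matrix with
\emph{independent} entries. For a matrix $B\ge0$ we have
\begin{equation}\label{eq:sum}
    B^{1/2}\diag(x_1,\ldots,x_N)B^{1/2}=\sum_{j=1}^Nx_jv_jv_j^*,
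    \qquad v_j=B^{1/2}e_j,
\end{equation}
so each entry acts through a positive matrix of rank at most one.
If $f$ is $k$-convex, a short computation shows that
$x\mapsto\Tr f(A+xvv^*)$ is $k$-convex too. By the definition of
$\kcx$, the expected trace therefore cannot decrease when the law
of one entry is changed from $\mu_1$ to $\mu_2$. For compactly
supported measures, changing all $N$ entries and letting
$N\to\infty$ proves the theorem. The general case requires only a
truncation.

The proof in \cite{Soo26b} differentiates the subordination
functions of \cite{AHK26} along the segment from $\mu_1$ to $\mu_2$.
It then constructs and estimates a family of positive kernels,
applies a uniqueness theorem for higher-order Cauchy transforms,
and treats the moments separately by the noncommutative H\"older
and Araki--Lieb--Thirring inequalities. None of these steps occurs
here. The one substantial tool that we add is Voiculescu's
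asymptotic freeness theorem, in its basic form for expected moments
of bounded matrices.

The ingredients have precedents. The rank-one statement is a special
case of a much deeper theorem of Hein\"avaara
\cite[Corollary~1.2]{Hei25}, which allows any positive semidefinite
direction. We do not use that theorem, because in rank one the
standard formula for derivatives of trace functions (see
\cite[Lemma~2.2.3]{Hei22}) has only nonnegative terms. We derive
this case of the formula in \eqref{eq:derivative}; it plays the role
of the kernels in \cite{Soo26a,Soo26b}. Exchanging independent
variables one by one is Lindeberg's method. It was applied to
spectral distributions by Chatterjee \cite{Cha06}, and Tropp
\cite{Tro26} combined it with Stahl's theorem to compare trace
exponentials of random matrices.

Section~\ref{sec:prelim} states the standard facts that we use.
Section~\ref{sec:rankone} proves the comparison for matrices, and
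Section~\ref{sec:truncation} shows that truncations can be removed.
The two are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $k\ge2$ and put $p=k-1$. On $N\times N$ matrices,
$\Tr$ is the trace and $\tr=N^{-1}\Tr$. For $1\le R\le\infty$, let
\[
    c_R(x)=\max\{-R,\min\{x,R\}\},
\]
and let $\mu^R$ be the image of a measure $\mu$ under $c_R$.
Thus $\mu^\infty=\mu$.

\subsection{Higher-order convex orders and test functions}
\label{subs:order}

We call $f:\R\to\R$ \emph{$k$-convex} when all its divided
differences $f[x_0,\ldots,x_k]$ at distinct nodes are nonnegative.
For $\alpha,\beta\in\Pp_p(\R)$, the relation $\alpha\kcx\beta$ means
that $\int f\dd\alpha\le\int f\dd\beta$ for each $k$-convex $f$ that
is integrable for both measures. It is enough to use the continuous
$k$-convex functions in
\[
    \Tk=\{\pm x^j:1\le j\le p\}\cup\{(x-t)_+^p:t\in\R\}.
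\]

\begin{proposition}[{\cite[Theorem~3.2]{DLS98}}]\label{prop:test}
Two measures $\alpha,\beta\in\Pp_p(\R)$ satisfy $\alpha\kcx\beta$
exactly when $\int f\dd\alpha\le\int f\dd\beta$ for all $f\in\Tk$.
\end{proposition}

Each $f\in\Tk$ is $O(|x|^p)$ at infinity, and there is a constant
$C_f$ such that
\begin{equation}\label{eq:lipschitz}
    |f(a)-f(b)|\le C_fM^{p-1}|a-b|,
    \qquad M\ge1,\quad a,b\in[-M,M].
\end{equation}

We also need an observation of Popoviciu \cite{Pop35}: on a compact
interval $I$, a continuous $k$-convex function $f$ is a uniform
limit of polynomials whose $k$th derivatives are nonnegative on $I$.
Indeed, the $k$th derivative of a Bernstein polynomial of $f$ is a
combination of $k$th forward differences of $f$, with weights that
are nonnegative on $I$.

\subsection{Affiliated operators}\label{subs:operators}

The closed densely defined operators affiliated with a von Neumann
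algebra with a faithful normal tracial state $\tau$ form a
$*$-algebra, in which the maps $S\mapsto Z^*SZ$ preserve order.
For self-adjoint $S$ and $t>0$, put $d_t(S)=\Law(S)((t,\infty))$.
Then
\begin{equation}\label{eq:tails}
    d_t(S)\le d_t(T)\quad\text{if }S\le T,
    \qquad\qquad d_t(Z^*Z)=d_t(ZZ^*);
\end{equation}
see \cite[Section~3]{BV93} and \cite[Lemma~2.5]{FK86}. The map
$(\mu,\nu)\mapsto\mu\boxtimes\nu$ is continuous for weak convergence
of probability measures $\mu$ on $\R$ and $\nu$ on $[0,\infty)$;
see \cite[Corollary~5.3.35]{AGZ10} or \cite[Corollary~1.2]{AHK26}.

\subsection{A random matrix model}\label{subs:model}

Let $X$ and $Y$ be free bounded self-adjoint operators with laws
$\alpha$ and $\beta$, and let $U_N$ be an $N\times N$ Haar unitary
matrix. Voiculescu's theorem (\cite{Voi91}; see
\cite[Theorem~23.14]{NS06}) says that if $D_N$ and $H_N$ are
deterministic Hermitian matrices whose spectral distributions
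converge in moments to $\alpha$ and $\beta$, then
\[
    \E\tr P(D_N,U_NH_NU_N^*)\longrightarrow\tau(P(X,Y))
\]
for every noncommutative polynomial $P$.

Now take random variables $\xi_1,\xi_2,\ldots$ with law $\alpha$
and $\eta_1,\eta_2,\ldots$ with law $\beta$, independent of each
other and of the $U_N$, and set
\[
    D_N=\diag(\xi_1,\ldots,\xi_N),\qquad
    B_N=U_N\diag(\eta_1,\ldots,\eta_N)U_N^*.
\]
By the strong law of large numbers, Voiculescu's theorem applies
conditionally on almost every realization of the two sequences.
Bounded convergence then gives $\E\tr P(D_N,B_N)\to\tau(P(X,Y))$.
If $\beta$ is carried by $[0,\infty)$, it follows that
\begin{equation}\label{eq:model}
    \lim_{N\to\infty}\E\tr f\bigl(B_N^{1/2}D_NB_N^{1/2}\bigr)
    =\int f\dd(\alpha\boxtimes\beta)
\end{equation}
for every continuous $f$. For $f(x)=x^n$ this is the case
$P=(XY)^n$. The general case follows by polynomial approximation,
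since all the spectra lie in one compact interval.

\section{Rank-one perturbations}\label{sec:rankone}

\begin{lemma}\label{lem:rankone}
Let $A$ be an $N\times N$ Hermitian matrix and let $v\in\C^N$.
If $f:\R\to\R$ is continuous and $k$-convex, then
\[
    g(x)=\Tr f(A+xvv^*)
\]
is $k$-convex on $\R$.
\end{lemma}

\begin{proof}[\sc Proof.]
Let $\rho$ be the spectral measure of $A$ at $v$. It is a positive
measure on the spectrum of $A$, and $v^*A^nv=\int s^n\dd\rho(s)$.
We claim that, for every polynomial $f$,
\begin{equation}\label{eq:derivative}
    g^{(k)}(0)
    =p!\int f'[s_1,\ldots,s_k]\dd\rho(s_1)\cdots\dd\rho(s_k).
\end{equation}
By linearity, we may take $f'(s)=s^n$. Then
$g'(x)=v^*(A+xvv^*)^nv$, and the coefficient of $x^p$ in this
polynomial is
\[
    \sum_{n_1+\cdots+n_k=n-p}\ \prod_{i=1}^kv^*A^{n_i}v
    =\int\sum_{n_1+\cdots+n_k=n-p}s_1^{n_1}\cdots s_k^{n_k}
      \dd\rho^{\otimes k},
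\]
where the $n_i$ are nonnegative integers. The last sum is the
divided difference of $s^n$ at $s_1,\ldots,s_k$, which proves
\eqref{eq:derivative}. By the mean value theorem for divided
differences, $p!\,f'[s_1,\ldots,s_k]$ is a value of $f^{(k)}$ on the
convex hull of the nodes.

Fix $x_0<\cdots<x_k$ and a compact interval $I$ that contains the
spectrum of $A+xvv^*$ for all $x\in[x_0,x_k]$. If $f$ is a
polynomial with $f^{(k)}\ge0$ on $I$, then \eqref{eq:derivative},
with $A+xvv^*$ in place of $A$, gives $g^{(k)}(x)\ge0$ on
$[x_0,x_k]$. Hence $g[x_0,\ldots,x_k]\ge0$. This inequality survives
uniform limits of $f$ on $I$, so by Popoviciu's observation it
holds for every continuous $k$-convex $f$.
\end{proof}

Truncation need not preserve the relation $\mu_1\kcx\mu_2$, so the
next comparison has an error term. The error does not depend on $N$,
and it vanishes if both measures are carried by $[-R,R]$.

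\begin{proposition}\label{prop:matrix}
Suppose that $\mu_1\kcx\mu_2$ in $\Pp_p(\R)$, that $f\in\Tk$, and
that $1\le R,L<\infty$. Let $B\ge0$ be an $N\times N$ matrix with
$\|B\|\le L$, and put
\[
    F(x_1,\ldots,x_N)
    =\tr f\bigl(B^{1/2}\diag(x_1,\ldots,x_N)B^{1/2}\bigr).
\]
Then, with $\varepsilon_R=\int_{|x|>R}|x|^p\dd(\mu_1+\mu_2)(x)$,
\[
    \int F\dd(\mu_1^R)^{\otimes N}
    \le\int F\dd(\mu_2^R)^{\otimes N}+C_fL^p\varepsilon_R .
\]
\end{proposition}

\begin{proof}[\sc Proof.]
Fix all coordinates but one at values in $[-R,R]$. By
\eqref{eq:sum}, as a function of the remaining coordinate, $NF$ has
the form
\[
    g(x)=\Tr f(A+xvv^*),\qquad
    \|v\|^2\le L,\quad\|A+xvv^*\|\le L\max\{R,|x|\}.
\]
Let $|x|>R$. When $x$ is replaced by $c_R(x)$, the ordered
eigenvalues of $A+xvv^*$ all move in the same direction, by Weyl's
monotonicity principle. Their total displacement is therefore the
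absolute change of the trace, which is
$|x-c_R(x)|\,\|v\|^2\le L|x|$. Using \eqref{eq:lipschitz} with
$M=L|x|$, we get
\[
    |g(x)-g(c_R(x))|\le C_fL^p|x|^p\,\mathbf 1_{\{|x|>R\}},
    \qquad x\in\R.
\]
As $g$ is continuous, this shows in particular that $g$ is
integrable for $\mu_1$ and $\mu_2$. Lemma~\ref{lem:rankone} and the
definition of $\kcx$ give $\int g\dd\mu_1\le\int g\dd\mu_2$, and so
\[
    \int g\dd\mu_1^R\le\int g\dd\mu_2^R+C_fL^p\varepsilon_R .
\]
Integrating over the other coordinates, we see that changing the law
of one coordinate from $\mu_1^R$ to $\mu_2^R$ lowers the integral of
$F$ by at most $C_fL^p\varepsilon_R/N$. It remains to change the $N$
coordinates in turn.
\end{proof}

\section{Removal of the truncation}\label{sec:truncation}

\begin{lemma}\label{lem:truncation}
If $\mu\in\Pp_p(\R)$ and $\nu\in\Pp_p(\R_{\ge0})$, then
$\mu\boxtimes\nu\in\Pp_p(\R)$ and
\[
    \lim_{L\to\infty}\lim_{R\to\infty}
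    \int f\dd(\mu^R\boxtimes\nu^L)
    =\int f\dd(\mu\boxtimes\nu),\qquad f\in\Tk.
\]
\end{lemma}

\begin{proof}[\sc Proof.]
Since $\boxtimes$ is weakly continuous, it suffices to show that
$|x|^p$ is uniformly integrable for the measures
$\mu^R\boxtimes\nu^L$ with $1\le R,L\le\infty$. We dominate all
their tails by that of a single measure.

Let $X$ and $Y$ be free with laws $\mu$ and $\nu$. Put $X_R=c_R(X)$,
$Y_L=c_L(Y)$ and $\sigma=\Law(|X|)\boxtimes\nu$. Since
$\pm X_R\le|X|$ and $Y_L\le Y$, \eqref{eq:tails} gives, for $t>0$,
\[
\begin{aligned}
    d_t\bigl(\pm Y_L^{1/2}X_RY_L^{1/2}\bigr)
    &\le d_t\bigl(Y_L^{1/2}|X|Y_L^{1/2}\bigr)
     =d_t\bigl(|X|^{1/2}Y_L|X|^{1/2}\bigr)\\
    &\le d_t\bigl(|X|^{1/2}Y|X|^{1/2}\bigr)
     =\sigma((t,\infty)).
\end{aligned}
\]
Thus $(\mu^R\boxtimes\nu^L)(\{|x|>t\})\le2\sigma((t,\infty))$, and
we only have to check that $\sigma$ has a finite $p$th moment.

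As $R\to\infty$, the measures $\Law(|X_R|)\boxtimes\nu^R$ on
$[0,\infty)$ converge weakly to $\sigma$. Their $p$th moments are
$\tau((|X_R|Y_R)^p)$. By freeness, this is a fixed polynomial in the
numbers $\tau(|X_R|^j)$ and $\tau(Y_R^j)$, $1\le j\le p$
\cite[Theorem~14.4]{NS06}, and these numbers are bounded in $R$ by
hypothesis. Fatou's lemma for weak convergence gives
$\int x^p\dd\sigma<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\mu_1\kcx\mu_2$, and fix $f\in\Tk$ and $1\le R,L<\infty$.
Let $B_N$ be the random matrix of Subsection~\ref{subs:model} for
$\beta=\nu^L$, so that $B_N\ge0$ and $\|B_N\|\le L$. Apply
Proposition~\ref{prop:matrix} with $B=B_N$, take expectations, and
let $N\to\infty$. By \eqref{eq:model} for $\alpha=\mu_1^R$ and for
$\alpha=\mu_2^R$,
\[
    \int f\dd(\mu_1^R\boxtimes\nu^L)
    \le\int f\dd(\mu_2^R\boxtimes\nu^L)+C_fL^p\varepsilon_R .
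\]
Let first $R\to\infty$, so that $\varepsilon_R\to0$, and then
$L\to\infty$. Lemma~\ref{lem:truncation} shows that
$\mu_1\boxtimes\nu$ and $\mu_2\boxtimes\nu$ lie in $\Pp_p(\R)$ and
that
\[
    \int f\dd(\mu_1\boxtimes\nu)\le\int f\dd(\mu_2\boxtimes\nu).
\]
Since $f\in\Tk$ was arbitrary, the theorem follows from
Proposition~\ref{prop:test}.\qed

\begin{remark}
The same proof shows that $\mu_1\kcx\mu_2$ implies
$\mu_1\boxplus\nu\kcx\mu_2\boxplus\nu$ for
$\mu_1,\mu_2,\nu\in\Pp_{k-1}(\R)$. In Proposition~\ref{prop:matrix},
use $B+\diag(x_1,\ldots,x_N)$ with $B$ Hermitian and $\|B\|\le L$.
Then $v_j=e_j$, one may take $M=2L|x|$, and the error is at most
$C_f(2L)^p\varepsilon_R$. In \eqref{eq:model}, use $B_N+D_N$. In
Lemma~\ref{lem:truncation}, use the weak continuity of $\boxplus$
\cite{BV93}, the bound $\pm(X_R+Y_L)\le|X|+|Y|$, and
$\sigma=\Law(|X|+|Y|)$. This recovers \cite[Theorem~1.1]{Soo26a},
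without the second moment of $\nu$ assumed there for $k=2$.
\end{remark}

\begin{thebibliography}{Soo26b}

\bibitem[AGZ10]{AGZ10}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni,
\newblock \emph{An Introduction to Random Matrices},
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem[AHK26]{AHK26}
O.~Arizmendi, T.~Hasebe, and Y.~Kitagawa,
\newblock Free multiplicative convolution with an arbitrary measure
on the real line,
\newblock \emph{Probab. Theory Related Fields} \textbf{196} (2026),
1761--1813.

\bibitem[BV93]{BV93}
H.~Bercovici and D.~Voiculescu,
\newblock Free convolution of measures with unbounded support,
\newblock \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem[Cha06]{Cha06}
S.~Chatterjee,
\newblock A generalization of the Lindeberg principle,
\newblock \emph{Ann. Probab.} \textbf{34} (2006), 2061--2076.

\bibitem[DLS98]{DLS98}
M.~Denuit, C.~Lef\`evre, and M.~Shaked,
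\newblock The $s$-convex orders among real random variables,
with applications,
\newblock \emph{Math. Inequal. Appl.} \textbf{1} (1998), 585--613.

\bibitem[FK86]{FK86}
T.~Fack and H.~Kosaki,
\newblock Generalized $s$-numbers of $\tau$-measurable operators,
\newblock \emph{Pacific J. Math.} \textbf{123} (1986), 269--300.

\bibitem[Hei22]{Hei22}
O.~Hein\"avaara,
\newblock Planes in Schatten-$3$,
\newblock arXiv:2207.12812, 2022.

\bibitem[Hei25]{Hei25}
O.~Hein\"avaara,
\newblock Tracial joint spectral measures,
\newblock \emph{Invent. Math.} \textbf{239} (2025);
arXiv:2310.03227.

\bibitem[Hei26]{Hei26}
O.~Hein\"avaara,
\newblock Convolution comparison measures,
\newblock arXiv:2602.10373, 2026.

\bibitem[NS06]{NS06}
A.~Nica and R.~Speicher,
\newblock \emph{Lectures on the Combinatorics of Free Probability},
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem[Pop35]{Pop35}
T.~Popoviciu,
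\newblock Sur l'approximation des fonctions convexes d'ordre
sup\'erieur,
\newblock \emph{Mathematica (Cluj)} \textbf{10} (1935), 49--54.

\bibitem[Soo26a]{Soo26a}
C.-X.~Soong,
\newblock Higher-order convex orders under free additive convolution,
\newblock arXiv:2609.35901, 2026.

\bibitem[Soo26b]{Soo26b}
C.-X.~Soong,
\newblock Higher-order convex orders under free multiplicative
convolution,
\newblock arXiv:2610.29258, 2026.

\bibitem[Tro26]{Tro26}
J.~A. Tropp,
\newblock Comparison theorems for the extreme eigenvalues of a random
symmetric matrix,
\newblock arXiv:2603.04365, 2026.

\bibitem[Voi87]{Voi87}
D.~Voiculescu,
\newblock Multiplication of certain non-commuting random variables,
\newblock \emph{J. Operator Theory} \textbf{18} (1987), 223--235.

\bibitem[Voi91]{Voi91}
D.~Voiculescu,
\newblock Limit laws for random matrices and free products,
\newblock \emph{Invent. Math.} \textbf{104} (1991), 201--220.

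\end{thebibliography}
\end{document}
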